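\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,titlesec}
\usepackage[margin=3.4cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\periodafter}[1]{#1.}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{\periodafter}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
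\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}

\title{\textsf{Maximal Subalgebras for Modular Lie Algebras and Superalgebras of Witt Type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{quotation}
\small\noindent\textbf{Abstract}: We study all maximal subalgebras, graded or not, of the restricted simple Lie superalgebra $W(m,n)$, where $m\ge2$ and $n\ge0$, over an algebraically closed field of characteristic $p>3$. They fall into four types. For types (I), (II) and (III) we give representatives of the conjugacy classes, their number and their dimensions. Every maximal subalgebra of type (IV) is shown to be almost simple. For the Jacobson--Witt algebra $W(m)$ with $p>m+1$ we also determine type (IV): it consists of the contact algebra and the Lie algebras of the flag varieties $\bG/\bP$ of dimension $m$ with $\bP$ maximal, apart from explicit exceptions. This gives the complete classification of the maximal subalgebras of $W(m)$ for $p>m+1$.

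\vspace{0.2cm}\noindent\textbf{Keywords}: Jacobson--Witt algebra; Lie superalgebra of Cartan type; Maximal subalgebra

\vspace{0.2cm}\noindent\textbf{Mathematics Subject Classification 2020}: 17B50, 17B05, 17B66, 17B70
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}
The maximal subgroups of a group describe its primitive actions, and the maximal subalgebras of a Lie algebra do the same for infinitesimal actions. Finding them is one of the first problems posed for any simple object. A good answer often has the shape of the O'Nan--Scott theorem for symmetric groups \cite{LPS}: a short list of stabilizers of natural structures, and a remaining class of almost simple subobjects.

Much is known in characteristic zero. E. B. Dynkin \cite{Dy} solved the problem for complex semisimple Lie algebras. N. Cantarini and V. Kac \cite{CK} classified the maximal open subalgebras of simple linearly compact Lie superalgebras. D. Leites and I. Shchepochkina \cite{LS} described maximal graded subalgebras of simple Lie superalgebras of polynomial vector fields, and they list the inhomogeneous case as an open problem.

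In prime characteristic, A. Premet and D. Stewart \cite{PS} settled the problem for the exceptional Lie algebras when $p$ is good. For algebras of Cartan type the known classifications concern graded subalgebras. H. Melikyan \cite{Me} treated the restricted Lie algebras $W$, $S$, $H$, $K$. W. Bai, W. Liu, X. Liu and H. Melikyan \cite{BLLM} treated the corresponding superalgebras, and W. Liu and Q. Wang \cite{LW} the four series of odd Cartan type. These papers reduce the irreducible maximal graded subalgebras to a question about linear Lie (super)algebras. Several of the non-graded objects that appear below have been studied separately: distributions by M. I. Kuznetsov \cite{K1}, volume forms by S. A. Tyurin \cite{Ty} and R. L. Wilson \cite{Wi}, and contact forms by S. Skryabin \cite{Sk}. We know of no earlier classification of arbitrary maximal subalgebras for a modular series of Cartan type.

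In this paper we remove the gradation hypothesis for the Witt superalgebra $W=W(m,n)$, which includes the Jacobson--Witt algebra $W(m)=W(m,0)$. Let $W_{(0)}$ be the subalgebra of vector fields vanishing at the origin. Put $T=W/W_{(0)}$, and let $\chi(X)$ be the supertrace of $X\in W_{(0)}$ on $T$. For a subalgebra $\g$ put $\g_{(0)}=\g\cap W_{(0)}$. We call $\g$ \textit{transitive} if $\g+W_{(0)}=W$, and \textit{primitive} if in addition $\g_{(0)}$ is a maximal subalgebra of $\g$. Every subalgebra $\g$ is of exactly one of the following types:
\begin{eqnarray*}
&\mathrm{(I)}& \g \mbox{ is not transitive};\\
&\mathrm{(II)}& \g \mbox{ is transitive but not primitive};\\
&\mathrm{(III)}& \g \mbox{ is primitive and $\chi|_{\g_{(0)}}$ extends to a character of $\g$};\\
&\mathrm{(IV)}& \g \mbox{ is primitive and $\chi|_{\g_{(0)}}$ does not extend to a character of $\g$}.
\end{eqnarray*}

Our main results are the following. For every $p>3$, the maximal subalgebras of types (I)--(III) form $2(m+1)(n+1)+1$ conjugacy classes if $n$ is even, and one class fewer if $n$ is odd (Theorems \ref{T1}--\ref{T3}). Every other maximal subalgebra is almost simple (Theorem \ref{T4}). For $W(m)$ with $p>m+1$, the remaining maximal subalgebras are the contact algebra and the Lie algebras of explicitly listed flag varieties (Theorem \ref{T5}). So in this case the classification is complete. For example, for every $p>3$ the algebra $W(2)$ has exactly $8$ conjugacy classes of maximal subalgebras and $W(3)$ has exactly $12$. When $n>0$ or $p\le m+1$, we reduce type (IV) to almost simple algebras but do not enumerate it.

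The list is short because of the character $\chi$. We show that $\chi$ extends for every primitive restricted subalgebra that is not almost simple, and that an extension of $\chi$ produces an invariant divergence. Hence the analogues of the affine, diagonal and product actions of the O'Nan--Scott theorem all lie in the maximal subalgebras of type (III), of which there are at most three classes.

Section 1 fixes notation, and Section 2 contains two tools for transitive subalgebras. In Sections 3, 4 and 5 we determine the maximal subalgebras of types (I), (II) and (III). In Section 6 we prove that subalgebras of type (IV) are almost simple, and we apply this to the Lie superalgebras of odd Cartan type. Section 7 completes the classification for $W(m)$. Two facts on differential forms are proved in the Appendix.

The following conventions hold throughout. The field $\F$ is algebraically closed of characteristic $p>3$, and $m\ge2$, $n\ge0$. Vector spaces are finite-dimensional. Subspaces are $\mathbb Z_2$-graded, and $|x|$ is the parity of $x$. Formulas are written for $\mathbb Z_2$-homogeneous elements. A \textit{character} of $\g$ is an even linear function vanishing on $[\g,\g]$. A Lie superalgebra is \textit{unimodular} if all its inner derivations have supertrace zero. It is \textit{almost simple} if it lies between $\s$ and $\Der\s$ for a nonabelian simple $\s$.

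\section{Lie superalgebras of Witt type}
\subsection{Coordinates}
Let $\cO=\cO(m,n)$ be the supercommutative algebra with even generators $x_1,\dots,x_m$, odd generators $x_{m+1},\dots,x_{m+n}$ and relations $x_i^p=0$. It is local with maximal ideal $\m$, and its dimension is
$$\nu=2^np^m.$$
Any $\mathbb Z_2$-homogeneous elements of $\m$ that give a basis of $\m/\m^2$ satisfy the same relations. We call them \textit{coordinates}. Write
$$\bar x=x_1^{p-1}\cdots x_m^{p-1}x_{m+1}\cdots x_{m+n},$$
and let $\cO'=\sum_i\partial_i\cO$ be the span of the other monomials.

The Lie superalgebra $W=\Der\cO=\bigoplus_i\cO\partial_i$ is simple and restricted, and $W_{(0)}=\m W$. Setting $\deg x_i=1$ gives $W=\bigoplus_{i\ge-1}W_i$. We write $f(0)$ for the image of $f$ in $\cO/\m$ and $X(0)$ for the image of $X$ in $T$. \textit{Conjugate} means conjugate under $\Aut\cO$, that is, by a change of coordinates. For $n=0$ this group is $\Aut W$.

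The restricted subalgebra $\g_p$ generated by a subalgebra $\g$ has the same odd part as $\g$, and $[\g_p,\g_p]\subset\g$. A maximal subalgebra of $W$ equals its normalizer, so it is restricted.

\subsection{Transitive subalgebras}
\begin{lemma}\label{L11}
Let $\g$ be a transitive subalgebra of $W$.
\begin{enumerate}
\item[(1)] $\cO\g=W$, and the only $\g$-stable ideals of $\cO$ are $0$ and $\cO$.
\item[(2)] The only $\g$-stable subspace of $W_{(0)}$ is $0$.
\item[(3)] If $\g$ is of type (IV), then so is every subalgebra $\g'\supset\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The equality follows from Nakayama's lemma. So a $\g$-stable ideal is stable under all $\partial_i$.

(2) If $U\subset W_{(0)}$ is $\g$-stable, then $U(\cO)$ generates a $\g$-stable ideal inside $\m$.

(3) A subalgebra $\fk$ between $\g'_{(0)}$ and $\g'$ equals $\g'_{(0)}+(\fk\cap\g)$, so $\g'$ is primitive. An extension of $\chi$ to $\g'$ would restrict to one on $\g$.
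\end{proof}

\subsection{Forms and divergences}
A \textit{cocycle} on a subalgebra $\g$ is an even linear map $c:\g\to\cO$ such that
$$c([X,Y])=Xc(Y)-(-1)^{|X||Y|}Yc(X).$$
Characters are cocycles. A \textit{$1$-form} is an even $\cO$-linear map $W\to\cO$, and it is \textit{closed} if it is a cocycle. For even $f$ put $df(X)=X(f)$. A \textit{divergence} is a cocycle $c$ on $W$ such that
$$c(fX)=fc(X)+(-1)^{|f||X|}X(f).$$
The standard one is $\dv(f\partial_i)=(-1)^{|f||x_i|}\partial_i(f)$, and its image is $\cO'$. The divergences are exactly the maps $\dv+\eta$ with $\eta$ a closed $1$-form. Each of them satisfies
\begin{equation}\label{chi}
c(X)(0)=-\chi(X)\quad\mbox{for } X\in W_{(0)}.
\end{equation}
For any cocycle $c$ on $W$, the space
$$S(c)=\{X\in W\mid c(X)\in\F\}$$
is a subalgebra. If $M$ is a subalgebra containing $S(c)$, then
\begin{equation}\label{over}
U=c(M)+\F\ \mbox{ is $S(c)$-stable, and }\ M=c^{-1}(U).
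\end{equation}
Indeed, $c([X,Y])=Xc(Y)$ for $X\in S(c)$.

\section{Coinduced modules and cocycles}
\subsection{Coinduced modules}
We recall a standard construction (see \cite{K2} and \cite[Chapter 2]{St}), which the sign rule extends to superalgebras. Let $\g$ be a restricted Lie superalgebra with restricted enveloping algebra $u(\g)$. Let $\q$ be a restricted subalgebra of codimension $(a,b)$, and $U$ a restricted $\q$-module. Put
$$F_\q(U)=\mathrm{Hom}_{u(\q)}(u(\g),U),\qquad A_\q=F_\q(\F).$$
The PBW monomials in a basis of a complement of $\q$ span a subcoalgebra $C$, with $u(\g)=u(\q)\otimes C$ and $C^*\cong\cO(a,b)$. Hence $A_\q\cong\cO(a,b)$ and $F_\q(U)\cong A_\q\otimes U$.

The algebra $\g$ acts on $A_\q$ by derivations, transitively and with isotropy subalgebra $\q$, and the Leibniz rule holds on $F_\q(U)$. If $\q$ acts by derivations of a product on $U$, then $\g$ acts by derivations of the $A_\q$-bilinear extension of this product. Every $\q$-homomorphism $V\to U$ from a restricted $\g$-module $V$ lifts uniquely to a $\g$-homomorphism $V\to F_\q(U)$. The lift preserves products if the original map does.

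\begin{lemma}\label{L21}
Let $\g$ be a restricted subalgebra of $W$ and $\h=\g_{(0)}$.
\begin{enumerate}
\item[(1)] There is a surjective $\g$-homomorphism of algebras $\cO\to A_\h$. It is bijective if $\g$ is transitive.
\item[(2)] Conjugacy classes of transitive restricted subalgebras correspond bijectively to isomorphism classes of restricted pairs $(\g,\h)$ in which $\h$ has codimension $(m,n)$ and contains no nonzero ideal of $\g$.
\item[(3)] If $\g$ is transitive and $E\subset T$ is $\h$-stable, then the $\cO$-module $W$ has a $\g$-stable free direct summand $\cD$ with $\cD(0)=E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift the map $f\mapsto f(0)$. On cotangent spaces the lift is dual to the inclusion $\g/\h\to T$, so it is surjective. Comparing dimensions gives (1). Part (2) follows from (1) and Lemma \ref{L11}(2). For (3), the lift $W\to F_\h(T)$ of $X\mapsto X(0)$ is a map of free $\cO$-modules that is bijective modulo $\m$. So it is bijective, and we take $\cD=F_\h(E)$.
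\end{proof}

\subsection{Cocycles}
\begin{lemma}\label{L22}
Let $\g$ be transitive, and let $z$ be a cocycle on $\g$ with $z(\g_{(0)})\subset\m$. Then $z$ is the restriction of a closed $1$-form.
\end{lemma}
\begin{proof}
Let $K$ be the kernel of the surjection $\cO\otimes\g\to W$, and extend $z$ to an $\cO$-linear map $\tilde z:\cO\otimes\g\to\cO$. Modulo $\m$ the elements of $K$ lie in $\g_{(0)}$, so $\tilde z(K)$ is an ideal inside $\m$. For $X\in\g$ and $\kappa=\sum f_i\otimes Y_i$, the cocycle identity gives
$$\tilde z(X\cdot\kappa)=X\tilde z(\kappa)-(-1)^{|X||\kappa|}\Big(\sum f_iY_i\Big)z(X).$$
The last term vanishes for $\kappa\in K$, and $K$ is $\g$-stable. So $\tilde z(K)$ is $\g$-stable, hence zero. Thus $\tilde z$ induces a $1$-form $\eta$. The difference of the two sides of the cocycle identity for $\eta$ is $\cO$-bilinear and vanishes on $\g\times\g$. Hence $\eta$ is closed.
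\end{proof}

\section{Maximal subalgebras of type (I)}
For $0\le a\le m$ and $0\le b\le n$ with $(a,b)\ne(0,0)$, let $M(a,b)$ be the stabilizer in $W$ of the ideal generated by the first $a$ even and the first $b$ odd coordinates.

\begin{theorem}\label{T1}
The maximal subalgebras of type (I) are described as follows.
\begin{enumerate}
\item[(a)] They are precisely the conjugates of the $M(a,b)$.
\item[(b)] The $M(a,b)$ are pairwise non-conjugate, so there are $(m+1)(n+1)-1$ classes.
\item[(c)] $\dim M(a,b)=(m+n)\nu-(a+b)2^{n-b}p^{m-a}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L31}
Every restricted subalgebra $\g$ of type (I) lies in a conjugate of some $M(a,b)$.
\end{lemma}
\begin{proof}
By Lemma \ref{L21}(1) there is a surjection $\cO\to\cO(m-a,n-b)$ with $\g$-stable kernel $I$, where $(a,b)\ne(0,0)$. It maps $\m^2$ onto the square of the maximal ideal. So $I$ contains $a$ even and $b$ odd elements that are independent modulo $\m^2$. They are part of a system of coordinates, and they generate $I$ by a dimension count.
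\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Denote the coordinates generating the ideal by $y_i$ and the others by $z_j$. Let $C$ be the subalgebra generated by the $z_j$. Then $W/M(a,b)\cong\bigoplus_iC\partial_{y_i}$, which gives (c).

A nonzero submodule of this quotient contains a nonzero element killed by all $\partial_{z_j}$, that is, a constant combination of the $\partial_{y_i}$. Applying the $y_i\partial_{y_k}$ shows that it contains every $\partial_{y_i}$. Finally $[\partial_{y_i},fy_i\partial_{y_i}]=\pm f\partial_{y_i}$ for $f\in C$. So the quotient is irreducible and $M(a,b)$ is maximal.

The image of $M(a,b)$ in $T$ has codimension $(a,b)$. This and Lemma \ref{L31} give (a) and (b).
\end{proof}

\section{Maximal subalgebras of type (II)}
For $(a,b)\ne(0,0),(m,n)$, let $N(a,b)$ be the stabilizer in $W$ of the subalgebra of $\cO$ generated by the first $a$ even and the first $b$ odd coordinates. Put
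$$Z=S(\alpha),\qquad\mbox{where }\ \alpha=dx_2+x_1^{p-1}dx_1.$$
For $n=0$, the kernel of $\alpha$ is one of the distributions classified in \cite{K1}.

\begin{theorem}\label{T2}
The maximal subalgebras of type (II) are described as follows.
\begin{enumerate}
\item[(a)] They are precisely the conjugates of the $N(a,b)$ and of $Z$.
\item[(b)] These are pairwise non-conjugate, so there are $(m+1)(n+1)-1$ classes.
\item[(c)] $\dim N(a,b)=(m+n)\nu-(a+b)(\nu-2^bp^a)$ and $\dim Z=(m+n-1)\nu+1$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L41}
Every restricted subalgebra $\g$ of type (II) lies in a conjugate of some $N(a,b)$ or of $Z$.
\end{lemma}
\begin{proof}
Choose a maximal subalgebra $\fk$ of $\g$ that strictly contains $\h=\g_{(0)}$.

Suppose that $\fk$ is restricted, of codimension $(a,b)$. Then $A_\fk\cong\cO(a,b)$ is a $\g$-stable subalgebra of $A_\h=\cO$. Its generators are independent modulo $\m^2$, because $\g$ acts transitively on it. So $\g$ lies in a conjugate of $N(a,b)$.

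Suppose that $\fk$ is not restricted. Then $\fk_p=\g$, so $\fk$ contains $[\g,\g]$ and the odd part of $\g$. By maximality, $\fk$ is the kernel of a character of $\g$. By Lemma \ref{L22} this character is the restriction of a closed $1$-form $\beta$, and then $\g\subset S(\beta)$. By Lemma \ref{A1},
$$\beta=df+\ell^{p-1}d\ell\quad\mbox{with $f,\ell\in\m$ even}.$$
For even $X$, Hochschild's identity $X^{p-1}(\ell^{p-1}X\ell)=\ell^{p-1}X^p\ell-(X\ell)^p$ (see \cite{Ho}) gives
$$\beta(X^p)=X^{p-1}\beta(X)+(X\ell)^p.$$
Take an even $X\in\fk$ with $X^p\notin\fk$. Since $\beta(X)=0$ and $\beta(X^p)\ne0$, we have $(Xf)(0)=0$ and $(X\ell)(0)\neq0$. On the other hand, $(Yf)(0)=\beta(Y)\ne0$ for even $Y\in\g\setminus\fk$. So $\ell$ and $f$ are independent modulo $\m^2$. In coordinates beginning with $\ell,f$ we have $\beta=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $B$ be the subalgebra stabilized by $N=N(a,b)$. Denote its generators by $y_i$ and the other coordinates by $z_j$. The algebra $N$ is transitive. It is not primitive, since $\{X\in N\mid X(B)\subset\m\}$ lies strictly between $N_{(0)}$ and $N$. We have $W/N\cong\bigoplus_i(\cO/B)\partial_{y_i}$, which gives $\dim N$.

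A nonzero submodule of $W/N$ contains a nonzero element killed by all partial derivatives, that is, a constant combination of the $z_j\partial_{y_i}$. Applying the $y_i\partial_{y_k}$ and the $z_j\partial_{z_k}$ shows that it contains every $z_j\partial_{y_i}$. For $f\in\cO$ we have $f\partial_{z_j}\in N$ and
$$[f\partial_{z_j},z_j\partial_{y_i}]\equiv f\partial_{y_i}\pmod N.$$
So $W/N$ is irreducible and $N$ is maximal.

The ideal $\cD=\ker\alpha$ of $Z$ is the free $\cO$-module on $D=\partial_1-x_1^{p-1}\partial_2$ and the $\partial_i$ with $i\ge3$. Also $Z=\cD\oplus\F\partial_2$. So $Z$ has the stated dimension and is transitive, and $\cD$ lies strictly between $Z_{(0)}$ and $Z$.

Let $M\supsetneq Z$ be a subalgebra and $U=\alpha(M)+\F$. By \eqref{over}, $\cD(U)$ spans a $Z$-stable ideal of $\cO$ inside $U$. Since $D^p=\partial_2$, only constants are killed by $\cD$, so this ideal is nonzero. Hence $U=\cO$ and $M=W$. With Lemma \ref{L41} this proves (a).

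The only proper nonzero $N_{(0)}$-submodule of $T$ has codimension $(a,b)$, so the $N(a,b)$ are pairwise non-conjugate. The codimension of $N(a,b)$ is divisible by $\dim B=2^bp^a$. The codimension $\nu-1$ of $Z$ is not.
\end{proof}

\section{Maximal subalgebras of type (III)}
Consider the divergences
$$c_0=\dv,\qquad c_1=\dv+x_1^{p-1}dx_1,\qquad c_2=\dv+d\bar x.$$
The last one is defined only for even $n$.

\begin{theorem}\label{T3}
The maximal subalgebras of type (III) are described as follows.
\begin{enumerate}
\item[(a)] They are precisely the conjugates of $S(c_0)$, $S(c_1)$ and, for even $n$, $S(c_2)$.
\item[(b)] These are pairwise non-conjugate, so there are three classes for even $n$ and two for odd $n$.
\item[(c)] $\dim S(c_0)=(m+n-1)\nu+2$ and $\dim S(c_1)=\dim S(c_2)=(m+n-1)\nu+1$.
\end{enumerate}
\end{theorem}
The next two subsections prove this theorem.

\subsection{Normal forms}
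The group $\Aut\cO$ acts on divergences by $(\phi\cdot c)(X)=\phi(c(\phi^{-1}X\phi))$. For $n=0$ the following lemma is the classification of volume forms in \cite{Ty,Wi}.

\begin{lemma}\label{L51}
Every divergence is conjugate to exactly one of the $c_i$. The image of $c_0$ is a hyperplane containing $1$, the image of $c_1$ is $\cO$, and the image of $c_2$ is a hyperplane not containing $1$.
\end{lemma}
\begin{proof}
Let $c=\dv+\eta$. Grade $1$-forms by their degree as maps, so that $\deg df=\deg f$. For even $Y\in W_k$ with $k\ge1$, let $\phi$ be the automorphism $x_i\mapsto x_i+Y(x_i)$. Then $\phi=1+Y$ up to terms of degree greater than $k$. By the cocycle identity,
$$\phi\cdot c=c+d(\dv Y)+\mbox{terms of degree greater than }k.$$
Every even element of $\cO'$ of degree $k$ is of the form $\dv Y$. Using Lemma \ref{A1} and induction on $k$, we may therefore assume that
$$\eta=\ell^{p-1}d\ell+a\,d\bar x.$$
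Here $\ell$ is an even linear form, $a\in\F$, and $a=0$ if $n$ is odd.

Linear changes of coordinates fix $\dv$ and multiply $\bar x$ by scalars. If $\ell=0$ we thus reach $c_0$ or $c_2$. Otherwise we may assume that $\ell=x_1$. Write $\bar x=x_1^{p-1}g$ with $g$ independent of $x_1$, and replace $x_1$ by $x_1'=x_1+ag$. The new partial derivatives $\partial_i-a\partial_i(g)\partial_1$ have zero divergence, so $\dv$ is unchanged. Since $g^2=0$, we have $(x_1')^{p-1}dx_1'=\eta$. So $c$ is conjugate to $c_1$.

The image of $c_0$ is $\cO'$. We have $c_1(f\partial_1)=(\partial_1+x_1^{p-1})f$, and this operator is surjective. Finally $c_2(X)=u^{-1}\dv(uX)$ with $u=1+\bar x$, so the image of $c_2$ is $u^{-1}\cO'$. These images show that the $c_i$ are pairwise non-conjugate.
\end{proof}

\subsection{Maximality}
For a subspace $U$ of $\cO$ or $W$, let $\gr U$ be the span of the lowest terms of its elements.

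\begin{lemma}\label{L52}
Let $c$ be a divergence.
\begin{enumerate}
\item[(1)] For $i\ne j$ and any monomial $f$, the space $\gr S(c)$ contains a field $D_{ij}(f)=\partial_j(f)\partial_i\pm\partial_i(f)\partial_j$. In particular, it contains $\partial_i$ and $x_j\partial_i$.
\item[(2)] $S(c)$ is of type (III).
\item[(3)] If $c'$ is a divergence and $S(c)\subset S(c')$, then $c'=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the two defining identities of a divergence, $c$ vanishes on
$$[X,Y]+c(X)Y-(-1)^{|X||Y|}c(Y)X.$$
Take $X=\partial_j$ and $Y=f\partial_i$. Since $c-\dv$ raises degrees, this field is $D_{ij}(f)$ plus higher terms. We have $D_{ij}(x_j)=\partial_i$. If $x_j$ is even, then $D_{ij}(x_j^2)=2x_j\partial_i$. If $x_j$ is odd, choose an even $x_k$ with $k\ne i$; then $D_{ik}(x_kx_j)=x_j\partial_i$.

(2) By (1), $S(c)$ is transitive and $S(c)_{(0)}$ acts irreducibly on $T$. So $S(c)$ is primitive. By \eqref{chi}, the character $-c$ of $S(c)$ extends $\chi$.

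(3) The closed $1$-form $\beta=c'-c$ restricts to a character of $S(c)$ that vanishes on $S(c)_{(0)}$. By (1), $S(c)=[S(c),S(c)]+S(c)_{(0)}$. So $\beta$ vanishes on $S(c)$, and $\beta=0$ by Lemma \ref{L11}(1).
\end{proof}

\begin{lemma}\label{L53}
For every divergence $c$, the subalgebra $S(c)$ is maximal.
\end{lemma}
\begin{proof}
Let $M\supsetneq S(c)$ be a subalgebra and $U=c(M)+\F$. By \eqref{over} it suffices to show that $c(W)\subset U$. The space $\gr U$ is stable under $\gr S(c)$ and contains a nonconstant element. Applying the $\partial_i$ and the $x_j\partial_i$, we see that it contains every $x_i$. Hence it contains every $D_{ij}(f)x_i=\partial_jf$. So $\cO'\subset\gr U$, and we may assume that $U$ is a hyperplane.

Let $\int f$ be the coefficient of $\bar x$ in $f$. The pairing $\int vf$ is nondegenerate, so $U=\{f\mid\int vf=0\}$ for a $\mathbb Z_2$-homogeneous $v\neq0$. From $\int\dv(vfX)=0$ we obtain
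$$\int\big(X(v)+\dv(X)v\big)f=\pm\int vX(f).$$
The right side vanishes for $X\in S(c)$ and $f\in U$. Hence
$$X(v)+\dv(X)v\in\F v\quad\mbox{for all }X\in S(c).$$
So the ideal $\cO v$ is $S(c)$-stable, and $v$ is a unit. Moreover $S(c)\subset S(c')$, where $c'=\dv+v^{-1}dv$. By Lemma \ref{L52}(3), $c(X)=v^{-1}\dv(vX)$ for all $X$. Thus $c(W)\subset U$.
\end{proof}

\begin{lemma}\label{L54}
Every subalgebra $\g$ of type (III) lies in $S(c)$ for some divergence $c$.
\end{lemma}
\begin{proof}
Let $\tilde\chi$ be a character of $\g$ extending $\chi$. By \eqref{chi}, the cocycle $\dv+\tilde\chi$ on $\g$ maps $\g_{(0)}$ into $\m$. By Lemma \ref{L22} it is the restriction of a closed $1$-form $\eta$. Take $c=\dv-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (a) follows from Lemmas \ref{L51}--\ref{L54}, and (b) from Lemmas \ref{L51} and \ref{L52}(3). Part (c) follows from Lemma \ref{L51}, since $W/S(c)\cong(c(W)+\F)/\F$.
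\end{proof}

\section{Maximal subalgebras of type (IV)}
By Lemma \ref{L11}(3), the maximal subalgebras of type (IV) are the maximal members among the proper restricted subalgebras of type (IV). We now describe this class.

\begin{theorem}\label{T4}
The following statements hold.
\begin{enumerate}
\item[(a)] Every restricted subalgebra of type (IV) is almost simple, and its simple ideal is transitive. In particular, this holds for every maximal subalgebra of $W$ not listed in Theorems \ref{T1}--\ref{T3}.
\item[(b)] Conjugacy classes of restricted subalgebras of type (IV) correspond bijectively to isomorphism classes of restricted pairs $(\g,\h)$ with these properties: $\g$ is almost simple with simple ideal $\s$; $\h$ is a maximal subalgebra of codimension $(m,n)$ that does not contain $\s$; and $\s\cap\h$ is not unimodular.
\end{enumerate}
\end{theorem}

\subsection{Minimal ideals}
We need a form of the theorem of R. Block \cite{Bl} (see also \cite[Chapter 3]{St}, and \cite{Ch} for superalgebras). We include the short proof in the restricted case.

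\begin{lemma}\label{L61}
Let $I=[I,I]$ be a minimal ideal of a restricted Lie superalgebra $\g$. There are a restricted subalgebra $\q\supset I$, a simple Lie superalgebra $\s$ and a $\g$-equivariant isomorphism $I\cong F_\q(\s)=A_\q\otimes\s$.
\end{lemma}
\begin{proof}
Let $R$ be a maximal ideal of $I$, let $\q$ be its normalizer in $\g$, and put $\s=I/R$. Let $\m_A$ be the maximal ideal of $A_\q$. The projection $I\to\s$ lifts to a homomorphism $I\to A_\q\otimes\s$, which is injective because $I$ is minimal. It maps $R$ into $\m_A\otimes\s$. The class of $r\in R$ in
$$(\m_A/\m_A^2)\otimes\s=\mathrm{Hom}(\g/\q,\s)$$
is, up to sign, the map $X\mapsto[X,r]+R$. These classes form an $\s$-submodule.

The centroid of $\s$ is a supercommutative division superalgebra, so it equals $\F$. Hence the submodule is $E\otimes\s$ for a subspace $E\subset(\g/\q)^*$. An element of $\g$ annihilated by $E$ normalizes $R$, so $E=(\g/\q)^*$. Since $[\s,\s]=\s$, taking brackets shows that the image of $I$ covers every $(\m_A^k/\m_A^{k+1})\otimes\s$.
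\end{proof}

\begin{lemma}\label{L62}
Let $\g$ be a primitive restricted subalgebra of $W$. Put $\h=\g_{(0)}$, let $I$ be a minimal ideal of $\g$, and put $J=I\cap\h$.
\begin{enumerate}
\item[(1)] If $\chi(J)=0$, then $\g$ is of type (III).
\item[(2)] If $\g$ is not almost simple, then $\chi(J)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{L11}(2) and the maximality of $\h$, the sum of $\h$ and any nonzero ideal is $\g$. Thus $T\cong I/J$ and $\g/I\cong\h/J$, and (1) follows.

For (2), suppose first that the centralizer $C$ of $I$ is nonzero. Then $J$ is an ideal of $C+\h=\g$, so $J=0$.

Now let $C=0$. Then $I=[I,I]$, and $I=A\otimes\s$ with $A=A_\q$ as in Lemma \ref{L61}. We have $A\ne\F$, since $\g$ is not almost simple. The elements of $\m_AI$ act nilpotently on $I$, hence those in $J$ act nilpotently on $T$. So $\chi$ vanishes on $J\cap\m_AI$. It also vanishes on $[\h,J]$. It therefore suffices to prove
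\begin{equation}\label{key}
J=[\h,J]+(J\cap\m_AI).
\end{equation}
The space $AJ$ is a subalgebra normalized by $\h$. So $AJ+\h$ equals $\h$ or $\g$, that is, $AJ=J$ or $AJ=I$.

If $AJ=I$, then $J$ maps onto $I/\m_AI=\s=[\s,\s]$, and \eqref{key} follows.

Suppose that $AJ=J$. Since $\q+\h=\g$, there are $D\in\h$ and $f\in\m_A$ such that $D(f)$ is a unit. For $x\in J$ put $y=D(f)^{-1}x\in J$. Then
$$[D,fy]=x\pm f[D,y],$$
with $fy\in J$ and $f[D,y]\in J\cap\m_AI$. Again \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Part (a) follows from Lemma \ref{L62}. Now let $\g$ be primitive and almost simple, and put $J=\s\cap\g_{(0)}$. Every character of $\g$ vanishes on $\s$. So by Lemma \ref{L62}(1), $\g$ is of type (IV) if and only if $\chi(J)\ne0$. Since $\s$ is unimodular and $T\cong\s/J$, the number $-\chi(x)$ is the supertrace of $\ad x$ on $J$ for $x\in J$. Part (b) now follows from Lemma \ref{L21}(2).
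\end{proof}

\subsection{Lie superalgebras of odd Cartan type}
We use the notation of \cite{LW}, with $n>3$.

\begin{corollary}
Let $L$ be $HO(n)\subset W(n,n)$, or $KO(n)\subset W(n,n+1)$, or $SKO(n,\lambda)\subset W(n,n+1)$ with $n\lambda\ne1$. Every maximal subalgebra of $L$, graded or not, is either almost simple or the intersection of $L$ with a subalgebra listed in Theorems \ref{T1}--\ref{T3}.
\end{corollary}
\begin{proof}
The algebra $L$ is simple and transitive. The subalgebra $L_{(0)}=\bigoplus_{i\ge0}L_i$ is maximal among graded subalgebras \cite{LW}. Passing to lowest terms shows that it is maximal. For $HO$ and $KO$, the field attached to $x_1x_{1'}$ has divergence $-2$. For $SKO$, the field attached to $x_{2n+1}+n\lambda x_1x_{1'}$ has divergence $2-2n\lambda$. So $L$ is of type (IV), and it lies in none of the listed subalgebras.

Let $M$ be maximal in $L$. If $M_p$ lies in a listed subalgebra $Y$, then $M=L\cap Y$. Otherwise $M_p$ is of type (IV), by Lemmas \ref{L31}, \ref{L41} and \ref{L54}. Its simple ideal lies in $[M_p,M_p]\subset M$, so $M$ is almost simple.
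\end{proof}

\section{Maximal subalgebras of type (IV) for $W(m)$}
In this section $n=0$ and $p>m+1$. We first introduce two families of subalgebras.

For odd $m=2r+1$, the \textit{contact algebra} $K(m)$ is the stabilizer of the kernel of
$$\alpha_0=dx_m+\sum_{i=1}^r(x_idx_{i+r}-x_{i+r}dx_i).$$
It is restricted and primitive of dimension $p^m$. It is simple, because $m+3$ is even and less than $2p$ (see \cite[Section 4.2]{St}).

Let $\bG$ be a simple algebraic group of adjoint type and $\gamma$ a simple root. Let $\bP$ be the corresponding maximal parabolic subgroup, and assume that $\dim\bG/\bP=m$. The coefficient of $\gamma$ defines the \textit{standard grading} $\Lie\bG=\bigoplus_{i=-q}^qG_i$. There are positive roots involving $\gamma$ of every height, so the Coxeter number satisfies $h\le m+1<p$. Hence $\Lie\bG$ is simple, its derivations are inner, $\Aut(\Lie\bG)^\circ=\bG$, and $\Lie\bP$ is a maximal subalgebra (see \cite{Se}). By Lemma \ref{L21}(2), the pair $(\Lie\bG,\Lie\bP)$ defines a primitive subalgebra $\ff(\bG,\bP)$ of $W(m)$. We call it a \textit{flag algebra}.

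We say that $\bP$ is \textit{exceptional} in the following two cases:
\begin{enumerate}
\item[(E1)] $\gamma$ is the only simple root that is not orthogonal to the highest root;
\item[(E2)] $\bG$ is of type $B_l$ or $G_2$, and $\gamma$ is short.
\end{enumerate}
Let $f(m)$ be the number of isomorphism classes of Dynkin diagrams with a marked node $\gamma$ for which $\dim\bG/\bP=m$ and $\bP$ is not exceptional.

\begin{theorem}\label{T5}
Let $p>m+1$.
\begin{enumerate}
\item[(a)] Up to conjugacy, the restricted subalgebras of type (IV) of $W(m)$ are $W(m)$, the flag algebras and, for odd $m$, $K(m)$.
\item[(b)] The maximal subalgebras among them are $K(m)$ and the $\ff(\bG,\bP)$ with $\bP$ not exceptional.
\item[(c)] Two flag algebras are conjugate if and only if their marked Dynkin diagrams are isomorphic.
\item[(d)] Altogether, $W(m)$ has exactly $2m+3+f(m)$ conjugacy classes of maximal subalgebras if $m$ is even, and $2m+4+f(m)$ if $m$ is odd.
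\end{enumerate}
\end{theorem}
The proof occupies the rest of the section.

\subsection{Three known theorems}
We use the following results.

\smallskip\noindent\textbf{(S)} (H. Strade \cite{S73}; see also \cite[Section 2]{HS}.) A semisimple Lie subalgebra of $\mathfrak{gl}(V)$ with $\dim V<p-1$ is a direct sum of classical simple Lie algebras.

\smallskip\noindent\textbf{(R)} (The Recognition Theorem \cite{BGP}.) Let $\Gamma=\bigoplus\Gamma_i$ be a graded Lie algebra. Assume that $\Gamma_0$ is a direct sum of abelian and classical simple ideals and that $\Gamma_{-1}$ is an irreducible $\Gamma_0$-module. Assume also that no nonzero element of $\Gamma_{\ge0}$ centralizes $\Gamma_{-1}$, and that no nonzero element of $\Gamma_{\le0}$ centralizes $\Gamma_1$. Then $\Gamma$ is one of the following:
\begin{itemize}
\item a classical simple algebra or $\mathfrak{pgl}_{kp}$, with a standard grading;
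\item a Cartan type algebra or a Melikyan algebra ($p=5$), with the natural grading or its reverse.
\end{itemize}
Here a Cartan type algebra lies between $X(k;\underline{n})^{(2)}$ and $X(k;\underline n)$, where $X$ is one of $W,S,CS,H,CH,K$.

\smallskip\noindent\textbf{(D)} (M. Demazure \cite{De}.) We have $\Aut(\bG/\bP)^\circ=\bG$, except for the projective space of type $C_l$ (which falls under (E1)) and the cases (E2). In the cases (E2), $\bG/\bP=\bG'/\bP'$ for a group $\bG'\supsetneq\bG$ of type $D_{l+1}$ or $B_3$ respectively.

\subsection{The associated graded algebra}
Fix a restricted subalgebra $\g$ of type (IV). Choose $\g_{(-1)}\supset\g_{(0)}$ such that $\g_{(-1)}/\g_{(0)}$ is an irreducible $\g_{(0)}$-module. Define the Weisfeiler filtration by
$$\g_{(-i-1)}=\g_{(-i)}+[\g_{(-1)},\g_{(-i)}]\quad(i\ge1),\qquad
\g_{(i+1)}=\{x\in\g_{(i)}\mid[x,\g_{(-1)}]\subset\g_{(i)}\}\quad(i\ge0).$$
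It is exhaustive since $\g_{(0)}$ is maximal, and separating by Lemma \ref{L11}(2). Let $G=\bigoplus_{i\ge-q}G_i$ be the associated graded algebra, with $G_{-q}\ne0$. Its negative part $G_-$ has dimension $m$ and is generated by $G_{-1}$. So $q\le m$ and $2\le\dim G_{-1}\le p-2$. No nonzero element of $G_{\ge0}$ centralizes $G_{-1}$. The character $\chi$ vanishes on $\g_{(1)}$, so it is a character of $G_0$.

\begin{lemma}\label{L71}
The following statements hold.
\begin{enumerate}
\item[(1)] $G_0=\fl\oplus\F t$, where $\fl$ is a direct sum of classical simple algebras and $t$ acts on $G_i$ as the scalar $i$. The element $t$ has a semisimple preimage $\hat t\in\g_{(0)}$.
\item[(2)] $G_1\ne0$, and $G_0$ acts faithfully on $G_1$.
\item[(3)] If $q\le2$, then $[G_{-1},G_1]\not\subset\fl$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) View $G_0$ inside $\mathfrak{gl}(G_{-1})$, and write $G_0+\F\,\mathrm{id}=\fl\oplus\F\,\mathrm{id}$ with $\fl$ traceless. In dimension less than $p$, the usual proof of Lie's theorem shows that an abelian ideal of the irreducible algebra $\fl$ consists of scalars. So $\fl$ is semisimple, and (S) applies. In particular $\fl=[G_0,G_0]$. Since $\chi\ne0$ on $G_0$, we get $t=-\mathrm{id}\in G_0$. It acts as $i$ on $G_i$ by induction on $|i|$. For $\hat t$ take a high $p$-power of any preimage of $t$.

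(2) If $G_1=0$, then $\g_{(0)}\cong G_0$ is unimodular. Then the trace of the adjoint representation of $\g$ extends $\chi$, a contradiction.

The centralizer $\mathfrak c$ of $G_1$ in $G_0$ is an ideal that does not contain $t$. So it is a sum of simple ideals of $\fl$. Suppose that $\mathfrak c\ne0$, and let $D=\ad y$ with $0\ne y\in G_1$. Since $G_{-1}=[\mathfrak c,G_{-1}]$ and $D$ commutes with $\ad\mathfrak c$, the space $DG_{-1}$ is a nonzero ideal of $\mathfrak c$. In particular $D^2G_{-1}=0$. For $k=q+1<p$ and $v_1,\dots,v_k\in G_{-1}$, the Leibniz rule gives
$$0=D^k[v_1,[v_2,\dots,v_k]]=k!\,[Dv_1,[Dv_2,\dots,Dv_k]].$$
So $DG_{-1}$ is nilpotent, which is impossible.

(3) Suppose that $q\le2$ and $[G_{-1},G_1]\subset\fl$. By the Jacobi identity, $[G_{-2},G_2]\subset\fl$ as well. Let $\g^i$, for $i\in\F_p$, be the eigenspaces of $\ad\hat t$. Then $\g^i\subset\g_{(i)}$ for $-2\le i\le2$, and all other eigenspaces lie in $\g_{(0)}$. Define $\tilde\chi$ to be $\chi$ on $\g^0$ and zero on the other eigenspaces. It agrees with $\chi$ on $\g_{(0)}$.

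If $i\ne\pm1,\pm2$, then $\g^i$ and $\g^{-i}$ lie in $\g_{(0)}$, so $\tilde\chi$ vanishes on $[\g^i,\g^{-i}]$. If $i=1$ or $2$, the image of $[\g^i,\g^{-i}]$ in $G_0$ lies in $\fl$, and the same holds. So $\tilde\chi$ is a character of $\g$, a contradiction.
\end{proof}

\begin{lemma}\label{L72}
Either $G=\Lie\bG$ with the standard grading of a maximal parabolic subgroup of codimension $m$, or $G$ is a Cartan type algebra of type $W$ or $K$ in $m$ variables with the natural grading.
\end{lemma}
\begin{proof}
Suppose that $\Gamma$ satisfies the hypotheses of (R), with $\dim\Gamma_{-1}\ge2$ and $\dim\Gamma_-\le p-2$. The negative parts of $\mathfrak{psl}_{kp}$ and $\mathfrak{pgl}_{kp}$ have dimension at least $p-1$. Both the negative and the positive part of a Melikyan algebra have dimension at least $5=p$. The positive part of a Cartan type algebra in two or more variables has dimension at least $p^2-7$. Therefore:
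\begin{quote}
$(*)$\quad $\Gamma=\Lie\bG$ with a standard grading, or $\Gamma$ is of Cartan type with the natural grading.
\end{quote}

Let $B$ be the subalgebra of $G$ generated by $G_{-1}$, $G_0$ and $G_1$. Let $N$ be the largest graded ideal of $B$ contained in $G_-$. Since $G_1\ne0$, we have $N_{-1}=0$. An element of $(B/N)_-$ that centralizes $G_1$ generates an ideal inside $(B/N)_-$, so it is zero. By Lemma \ref{L71}, $(*)$ applies to $B/N$. We claim that $N=0$. Suppose not, and let $d\ge2$ be minimal with $N_{-d}\ne0$.

\textit{Case 1: $B/N$ is of Cartan type $X$.} The ideal $N$ acts nilpotently on itself, so the composition factors of the $B$-module $N$ are $B/N$-modules. Their dimension is less than $p-1$. By (S), the simple ideal $X^{(2)}$ acts trivially on them. If $X$ is $W$ or $K$, then $t\in X^{(2)}$. But $t$ acts on $N_{-d}$ as $-d\ne0$, since $d\le m$.

In the other cases $B/N$ has depth one and $[G_{-1},G_1]\subset\fl\subset X^{(2)}$. The perfect algebra $\fl$ acts nilpotently on $N$, hence trivially. Here $N=\bigoplus_{i\ge2}G_{-i}$. So $G_{-3}=[G_{-1},G_{-2}]$ is a trivial $\fl$-module and also a quotient of a direct sum of copies of $G_{-1}$. Thus $G_{-3}=0$, contrary to Lemma \ref{L71}(3).

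\textit{Case 2: $B/N=\Lie\bG$.} Take a weight vector $0\ne u\in N_{-d}$ that is killed by the positive root vectors of $G_0$. It is also killed by $G_1$, since $N_{1-d}=0$. As $G_{-d}=[G_{-1},G_{1-d}]$, the weight of $u$ is the reduction modulo $p$ of $-\beta_1-\beta_2$ for two positive roots $\beta_1,\beta_2$. Choose a simple root $\delta$ with
$$a=\langle\beta_1+\beta_2,\delta^\vee\rangle>0.$$
We have $a\le4$, except in type $G_2$, where $a\le6$ and $p\ge7$. The root vectors $e_\delta$ and $e_{-\delta}$ have degree $0$ or $\pm1$, so they span an $\mathfrak{sl}_2$ in $B$ together with their bracket $h_\delta$. From $e_\delta u=0$ and $h_\delta u=-au$ we get
$$e_\delta e_{-\delta}^ju=-j(a+j-1)e_{-\delta}^{j-1}u.$$
Hence the vectors $e_{-\delta}^ju$ with $0\le j\le p-a$ are nonzero and have distinct weights. So $\dim N\ge p-a+1$. Also $\dim(B/N)_-\ge2$, and this dimension is $5$ in type $G_2$. In both cases $m=\dim N+\dim(B/N)_-\ge p-1$, a contradiction.

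Thus $N=0$, and no nonzero element of $G_{\le0}$ centralizes $G_1$. So $(*)$ applies to $G$ itself. The types $S$, $CS$, $H$ and $CH$ are excluded by Lemma \ref{L71}(3).
\end{proof}

\subsection{The filtered algebra}
\begin{lemma}\label{L73}
If $G_-$ is a Heisenberg algebra with centre $G_{-2}$, then $\g$ lies in a conjugate of $K(m)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{L21}(3) to the hyperplane $G_{-1}\subset T$. We obtain a $\g$-stable summand $\cD=\ker\beta$, where $\beta$ is a $1$-form with $\beta(0)\ne0$. For $X,Y\in\cD$ choose $x,y\in\g_{(-1)}$ with the same values at the origin. Then
$$[X,Y]+[x,y]=[X-x,Y-y]+[X,y]+[x,Y]\in W_{(0)}+\cD.$$
So $d\beta$ is nondegenerate on $\cD(0)$, and Lemma \ref{A2} applies.
\end{proof}

We record a numerical fact about standard gradings with $h<p$:
\begin{equation}\label{3q}
p>3q,\quad\mbox{unless $(\bG,q,p)$ is $(C_2,2,5)$ or $(G_2,3,7)$}.
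\end{equation}
Indeed, $q\le2$ in the classical types, and $C_2$ is the only type with $h<5$ that allows $q=2$. In types $F_4$, $E_6$, $E_7$ and $E_8$ we have $h\ge3q$. In both special cases of \eqref{3q}, $\bP$ is exceptional and $p>2q$.

\begin{lemma}\label{L74}
If $G=\Lie\bG$, then $\g$ is conjugate to $\ff(\bG,\bP)$.
\end{lemma}
\begin{proof}
Since $p>2q$, the eigenspaces $\g^i$ of $\ad\hat t$, for $-q\le i\le q$, split the filtration. They identify $\g$ with $G$ as a $G_0$-module. The two brackets agree on $\g^i\times\g^j$ when $i+j\ge-q$. When $i+j<-q$, the bracket $[\g^i,\g^j]$ lies in $\g^{i+j+p}$ if $i+j+p\le q$ and is zero otherwise. So it vanishes if $p>3q$.

In the two special cases of \eqref{3q} we have $\fl=\mathfrak{sl}_2$. Its weights on $G_k$ are $\pm1$ for odd $k$, and $0$ for even $k\ne0$. The integers $i+j$ and $i+j+p>0$ have opposite parity. So one of the modules $\g^i\otimes\g^j$ and $\g^{i+j+p}$ has weights in $\{\pm1\}$, and the other has weights in $\{0,\pm2\}$. These sets are disjoint modulo $p$, so the bracket again vanishes.

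Thus $(\g,\g_{(0)})\cong(\Lie\bG,\Lie\bP)$, and Lemma \ref{L21}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(a)]
Apply Lemma \ref{L72}. If $G$ is of type $W$, then $\dim\g\ge mp^m$, so $\g=W$. If $G$ is of type $K$, then $\dim\g\ge p^m$, so $\g$ is conjugate to $K(m)$ by Lemma \ref{L73}. The remaining case is Lemma \ref{L74}.

Conversely, all the listed algebras are primitive and perfect, so it suffices to check that $\chi\ne0$ on their isotropy subalgebras. This is clear for $W$. The algebra $K(m)$ contains $\sum_{i<m}x_i\partial_i+2x_m\partial_m$, on which $\chi$ takes the value $-(m+1)$. For a flag algebra, $\chi(h_\gamma)=-\iota$. Here $\iota$ is the sum of the numbers $\langle\beta,\gamma^\vee\rangle$ over the positive roots $\beta$ involving $\gamma$. This is the index of the complex flag variety of the same type, so $1\le\iota\le m+1<p$ by \cite{KO}.
\end{proof}

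\subsection{Inclusions}
\begin{lemma}\label{L75}
If $\bP$ is not exceptional, then $\g=\ff(\bG,\bP)$ is not properly contained in a conjugate $\g'$ of another flag algebra $\ff(\bG',\bP')$.
\end{lemma}
\begin{proof}
Suppose that $\g\subset\g'$. Let $t\in\g_{(0)}$ be the grading element of $\g$. It is semisimple, and its eigenvalues on $T$ are $-1,\dots,-q$. It preserves the standard filtration of $\g'$, whose associated graded algebra we call $G'$. The eigenvalues of $t$ on $G'_-$ are those on $T$. Moreover $G'_+$ is dual to $G'_-$, and $G'_0\subset\mathrm{End}(G'_{-1})$. So all eigenvalues of $t$ on $\g'$ are residues of integers in $[-q,q]$.

By \eqref{3q} we have $p>3q$. Hence the eigenspaces of $t$ form a $\mathbb Z$-grading of $\g'$ with degrees in $[-q,q]$, and it extends the grading of $\g$.

Let $D=\ad x$, where $x\in\g$ is homogeneous of nonzero degree. Then $D^p=0$ on $\g'$. Also $[D^ry,D^sz]=0$ for $y,z\in\g'$ and $r+s\ge p$, because $p-2q>q$. So the maps $\exp(\lambda D)$, for $\lambda\in\F$, form a one-parameter subgroup of $\Aut(\g')^\circ=\bG'$ that stabilizes $\g$. Let $\bH$ be the closed connected group generated by all these subgroups. Then $\Lie\bH$ contains $\g$ and normalizes $\g$.

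All derivations of $\g$ are inner, so the normalizer of $\g$ in $\g'$ is $\g\oplus C$, where $C$ is the centralizer. Since $t$ is invertible on $T$, we have $C\subset W_{(0)}$. So $C=0$ by Lemma \ref{L11}(2). Thus $\Lie\bH=\g$, and restriction to $\g$ is a separable isogeny $\bH\to\bG$.

The scheme-theoretic intersection $\bH\cap\bP'$ has Lie algebra $\g_{(0)}$ and dimension at least $\dim\bH-m$. So it is smooth. It lies in the normalizer of $\g_{(0)}$ in $\bH$, which is the preimage of $\bP$ and is connected of the same dimension. Hence the two groups coincide. The orbit map is therefore an open immersion $\bG/\bP\to\bG'/\bP'$, and it is surjective because $\bG/\bP$ is complete. Now (D) gives $\dim\bG'\le\dim\bG$, so $\g'=\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(b)--(d)]
By Lemma \ref{L11}(3), a maximal subalgebra containing one of the algebras in (a) is again listed in (a). A flag algebra has dimension at most $2m+m^2<p^m$. Hence $K(m)$ is maximal.

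Let $\g=\ff(\bG,\bP)$. In case (E1), the standard grading is given by the pairing with the coroot of the highest root. So $G_-$ is a Heisenberg algebra, and $\g$ is not maximal by Lemma \ref{L73}. In case (E2), $\g$ lies in a larger flag algebra by (D) and Lemma \ref{L21}(2).

Now let $\bP$ be non-exceptional. Suppose that $\g$ lies in a conjugate of $K(m)$. Then $T$ has a $\g_{(0)}$-stable hyperplane. So the nilradical of $\g_{(0)}$, which is dual to $T$, contains a $\g_{(0)}$-stable line. This line is killed by all positive root vectors, so it is the highest root space. Its stability under $\g_{(0)}$ means that (E1) holds, a contradiction. Together with Lemma \ref{L75}, this proves (b).

Part (c) follows from Lemma \ref{L21}(2), since the pair $(\Lie\bG,\Lie\bP)$ determines the marked diagram and is determined by it. Theorems \ref{T1}--\ref{T3} give $2m+3$ classes for $n=0$, and (d) follows.
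\end{proof}

\begin{remark}
We have $f(2)=1$, given by $\mathfrak{sl}_3$ on the projective plane. We have $f(3)=2$, given by $\mathfrak{sl}_4$ on projective space and $\mathfrak{so}_5$ on the quadric. This yields the numbers $8$ and $12$ of the Introduction.

Theorem \ref{T5} fails for $p=m+1$. The projective algebra is spanned by the fields $\partial_i$, $x_i\partial_j$ and $x_i\sum_jx_j\partial_j$. For $p=m+1$ these have constant divergence, so the algebra lies in $S(c_0)$ and is not maximal.
\end{remark}

\section*{Appendix}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}
Both lemmas below are known; the first is Cartier's description of de Rham cohomology, and for the second see \cite{Sk}. We give the proofs in the form needed above.

\begin{lemma}\label{A1}
Every closed $1$-form on $\cO(m,n)$ equals $df+\ell^{p-1}d\ell$, where $f\in\m$ is even and $\ell$ is a linear combination of $x_1,\dots,x_m$.
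\end{lemma}
\begin{proof}
The de Rham complex is the tensor product of the complexes in one variable. For an odd variable the cohomology is $\F$ in degree zero. For an even variable $x$ it has the basis $1$, $x^{p-1}dx$. So the first cohomology has the basis $x_i^{p-1}dx_i$ with $i\le m$. The map $\ell\mapsto\ell^{p-1}d\ell$ is $p$-semilinear modulo exact forms, because
$$(a+b)^{p-1}d(a+b)-a^{p-1}da-b^{p-1}db$$
is the differential of the integral polynomial $((a+b)^p-a^p-b^p)/p$. Since $\F$ is perfect, every class is represented by some $\ell^{p-1}d\ell$.
\end{proof}

\begin{lemma}\label{A2}
Let $n=0$. Let $\beta$ be a $1$-form such that $\beta(0)\ne0$ and $d\beta$ is nondegenerate on $\ker\beta(0)\subset T$. Then in suitable coordinates $\beta$ is a unit multiple of $\alpha_0$.
\end{lemma}
\begin{proof}
We may assume that $\beta(0)=dx_m$. Give $x_m$ weight $2$ and the other coordinates weight $1$. The lowest component of $\beta$ is $dx_m+\sum_{i,j<m}a_{ij}x_idx_j$. Adding a quadratic form to $x_m$ makes the matrix $(a_{ij})$ skew-symmetric. It is then nondegenerate, and a linear change turns this component into $\alpha_0$.

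Suppose that $\beta=\alpha_0+\beta_k+\cdots$, where $\beta_k$ has weight $k>2$. Since $d\alpha_0$ is nondegenerate on $\ker\alpha_0$, there are $Y\in\ker\alpha_0$ and $g\in\cO$, both of weight $k-2$, such that
$$\beta_k=i_Yd\alpha_0+g\alpha_0=L_Y\alpha_0+g\alpha_0.$$
Substitute $x_i\mapsto x_i-Y(x_i)$ and multiply by $1-g$. This removes $\beta_k$ and changes only components of higher weight. The weights are bounded, so the process ends.
\end{proof}

\end{document}
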